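\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rhat}{\widehat{\mathbb R}}
\newcommand{\cmb}[1]{(\!(#1)\!)}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{\bf An Elementary Proof of Convergence\\ for the Real Quadratic Thurston Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of the theorem of Bonifant, Milnor and Sutherland that a
critically finite real quadratic rational map is determined by its
combinatorics, and that the Thurston algorithm converges to it, with one
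exception up to orientation. The tools are partial fractions, the triangle
inequality, and a bump function.
\end{abstract}

\section{Introduction.}

This note concerns quadratic rational maps with real coefficients, real
critical points, and finite critical orbits. Bonifant, Milnor and Sutherland
\cite[Theorem~5.1]{BMS} showed that such a map is determined up to conjugacy by
the ordering of its critical orbits. They also showed that Thurston's iterated
pull-back converges to it from every starting point, except for one ordering and
its mirror image. Their proof extends the ordering to a branched covering of the
sphere, applies Thurston's theorem \cite{DH} when the associated orbifold is
hyperbolic, and then lists and examines the Euclidean cases. We give a direct
proof of the whole statement, quoting no result from dynamics or from
Teichm\"uller theory.
\smallskip

Section~\ref{s-comb} recalls the combinatorics and the pull-back map $T$. In
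suitable coordinates, $T$ just takes square roots.
\smallskip

Section~\ref{s-norm} defines a norm for the gradient of any function of the
marked points, and shows that composing with $T$ never increases this norm.
\smallskip

Section~\ref{s-conv} states and proves the theorem. If the derivative of $T$ at
its fixed point has an eigenvalue of modulus at least one, then a count of poles
produces the exceptional ordering directly. In all other cases the fixed point
attracts a neighborhood, and a bump function shows that it attracts everything.
\smallskip

The inequality of Section~\ref{s-norm}, with its case of equality, is Thurston's
contraction principle for quadratic differentials \cite{DH}, proved here in
coordinates. Its use at a single map to obtain infinitesimal rigidity is well
known; compare Tsujii \cite{Ts} and Epstein \cite{E}. The proofs of
\emph{global} convergence that we know of go through the Teichm\"uller metric.
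(See \cite{DH} and \cite{BCT}. The recent treatment of real entire maps by
van Strien \cite{vS} uses that metric, its strict decrease under an iterate, and
the compactness of its closed balls.) The simplification here is that no
distance is constructed, no completeness is needed, and strict contraction is
checked only for an eigenvector at one point. Branched coverings,
quasiconformal maps and orbifolds do not appear, and polynomials need no
separate treatment.

\section{Combinatorics and the Pull-Back Map}\label{s-comb}

Let $\Rhat=\R\cup\{\infty\}$ and $G={\rm PSL}_2(\R)$. A \dfn{real quadratic map}
is a rational map of degree two with real coefficients whose critical points lie
in $\Rhat$. \dfn{Conjugacy} always means conjugacy by an element of $G$. Moving
the critical points and the critical values to $0$ and $\infty$, we can factor
any real quadratic map as
\begin{equation}\label{e-factor}
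 h~=~M\circ g\circ L\,,\qquad\text{where}\quad g(z)=z^2\quad\text{and}\quad L,M\in G~.
\end{equation}
Thus $h(\Rhat)$ is an arc joining the two critical values. The critical points
cut $\Rhat$ into an increasing and a decreasing half-circle, each of which maps
homeomorphically onto this arc.

\begin{definition}
A real quadratic map $f$ is \dfn{critically finite} if both critical orbits are
finite. The points of these orbits are the \dfn{marked points}. Conjugate $f$ so
that $\infty$ is neither marked nor in $f(\Rhat)$, and list the marked points as
$p_0<\cdots<p_n$. The \dfn{combinatorics} of $f$ is the list
$\vec m=\cmb{m_0,\ldots,m_n}$ defined by $f(p_j)=p_{m_j}$. (A critical point
outside of $f(\Rhat)$ could be listed at either end. Following \cite{BMS}, it
goes first if it maps to the maximum of $f(\Rhat)$, and last if it maps to the
minimum.)
\end{definition}

Let $\alpha$ and $\beta$ be the indices for which $m_j$ is smallest and largest,
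so that $p_\alpha$ and $p_\beta$ are the critical points. For every other $j$,
put $\epsilon_j=+1$ if $\alpha,j,\beta$ are in positive cyclic order, and
$\epsilon_j=-1$ if not. Then $p_j$ lies in the increasing half-circle exactly
when $\epsilon_j=+1$. Note that $\alpha$, $\beta$ and the $\epsilon_j$ depend
only on $\vec m$.

If $n=1$, then $f$ is conjugate to $\pm x^2$ or to $\pm1/x^2$, according as
$\vec m$ is $\cmb{0,1}$ or $\cmb{1,0}$, and conjugation by $x\mapsto-1/x$
changes the sign. So $\vec m$ determines $f$ up to conjugacy, and there is
nothing to iterate. From now on we assume that $n\ge2$.

\subsection*{The pull-back.}
Let $X_n$ be the space of tuples $\vec x=(x_0,\ldots,x_n)$ of distinct points of
$\Rhat$ in positive cyclic order, and write $[\vec x]$ for the class of $\vec x$
in $X_n/G$. Normalizing so that $x_0=0$, $x_{n-1}=1$ and $x_n=\infty$, we
identify $X_n/G$ with the open simplex
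\begin{equation}\label{e-simplex}
 0<x_1<\cdots<x_{n-2}<1~.
\end{equation}

Given $\vec x\in X_n$, choose a real quadratic map $h$ such that $h(\Rhat)$ is
the positively oriented arc from $x_{m_\alpha}$ to $x_{m_\beta}$. Let $y_j$ be
the solution of $h(y_j)=x_{m_j}$ which lies in the half-circle specified by
$\epsilon_j$. (For $j=\alpha,\beta$ the only solution is a critical point.) We
call $(h,\vec y)$ a \dfn{pull-back} of $\vec x$. For example, $(f,\vec p)$ is a
pull-back of $\vec p$.

Using \eqref{e-factor} to replace $\vec x$ by $M^{-1}\vec x$ and $\vec y$ by
$L\vec y$, we can put any pull-back into the \dfn{normal form}
\begin{equation}\label{e-normal}
 h=g\,,\qquad x_{m_\alpha}=y_\alpha=0\,,\qquad x_{m_\beta}=y_\beta=\infty\,,\qquad
 y_j=\epsilon_j\sqrt{x_{m_j}}\quad(j\ne\alpha,\beta)~.
\end{equation}
Here the order of the $y_j$ does not depend on $\vec x$. Taking
$[\vec x]=[\vec p]$, we see that $\vec y$ always belongs to $X_n$. The only
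freedom in \eqref{e-normal} is to rescale $\vec x$ and $\vec y$ by positive
factors. Therefore $T[\vec x]=[\vec y]$ defines a smooth map
$$T:X_n/G~\to~X_n/G~,$$
which depends only on $\vec m$ and fixes $[\vec p]$. This is the
\dfn{pull-back map} of \cite[\S4]{BMS}.

The map $h$ can be recovered from $\vec x$ and $\vec y$. Fix an index
$j\ne\alpha,\beta$. If the M\"obius maps $A$ and $B$ send $(0,1,\infty)$ to
$(y_\alpha,y_j,y_\beta)$ and to $(x_{m_\alpha},x_{m_j},x_{m_\beta})$
respectively, then
\begin{equation}\label{e-recover}
 h~=~B\circ g\circ A^{-1}~.
\end{equation}

\section{The Norm of a Gradient}\label{s-norm}

We will regard a rational function $q$ as a \dfn{quadratic differential}
$q(z)\,dz^2$. This means that it transforms by the rule
$h^*q=(q\circ h)\,(h')^2$. In particular, it is regular at $\infty$ if
$q=O(z^{-4})$, and has at most a simple pole there if $q=O(z^{-3})$. Comparing
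the degrees of numerator and denominator gives the following fact.
\begin{quote}\sf
A non-zero quadratic differential with only simple poles has at least four
poles on the Riemann sphere.
\end{quote}
When all poles are simple, the area integral $\|q\|=\iint_\C|q|$ is finite, and
$\|L^*q\|=\|q\|$ for every $L\in G$.

Let $F$ be a smooth complex valued function on $X_n/G$, considered as a
$G$-invariant function of $x_0,\ldots,x_n$, with partial derivatives
$\partial_jF$. If all of the $x_j$ are finite, put
$$ q_{F,\vec x}(z)~=~\sum_{j=0}^n\frac{\partial_jF(\vec x)}{z-x_j}~.$$
Invariance under the vector fields $1,\,x,\,x^2$ which generate $G$ says that
$\sum_j x_j^k\,\partial_jF=0$ for $k=0,1,2$. Hence $q_{F,\vec x}$ is regular at
$\infty$. If the entries of $L\vec x$ are also finite, then
\begin{equation}\label{e-inv}
 q_{F,\vec x}~=~L^*q_{F,L\vec x}~.
\end{equation}
In fact the right side has residue
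$\partial_jF(L\vec x)\,L'(x_j)=\partial_jF(\vec x)$ at $x_j$, so the difference
of the two sides has no poles. We use \eqref{e-inv} to define $q_{F,\vec x}$
when one entry of $\vec x$ is infinite. In every case, the poles of
$q_{F,\vec x}$ are simple and lie among the $x_j$, and the residue at each
finite $x_j$ is $\partial_jF(\vec x)$. By \eqref{e-inv}, the number
$$\|dF\|_{[\vec x]}~=~\|q_{F,\vec x}\|$$
depends only on the class $[\vec x]$.

\begin{lem}\label{L-comp}
On any compact subset of the simplex \eqref{e-simplex}, each of the two
quantities $\|dF\|$ and $\max_{1\le j\le n-2}|\partial_jF|$ is bounded by a
constant times the other. The constant does not depend on $F$.
\end{lem}

\begin{proof}
In these coordinates
\begin{equation}\label{e-chart}
 q_{F,\vec x}(z)~=~\sum_{j=1}^{n-2}\partial_jF(\vec x)\,
 \frac{x_j(x_j-1)}{z(z-1)(z-x_j)}~,
\end{equation}
since the difference has at most simple poles at $0,1,\infty$, and no others.
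The norm of the $j$-th fraction is bounded while $x_j$ stays away from $0$ and
$1$, which gives one inequality. For the other, let $\rho$ be the smallest
distance between two finite entries of $\vec x$. For $0<t<\rho$, the residue
formula gives $2\pi|\partial_jF|\le\int_{|z-x_j|=t}|q_{F,\vec x}|\,|dz|$.
Integrating over $t$, we get $2\pi\rho\,|\partial_jF|\le\|dF\|$.
\end{proof}

\begin{lem}\label{L-key}
If $(h,\vec y)$ is a pull-back of $\vec x$, then
$$\|d(F\circ T)\|_{[\vec x]}~\le~\|dF\|_{[\vec y]}~.$$
If equality holds, then $~h^*q_{F\circ T,\vec x}=2\,q_{F,\vec y}$.
\end{lem}

\begin{proof}
By \eqref{e-inv} we may assume the normal form \eqref{e-normal}. Write
$a_j=\partial_jF(\vec y)$ and
$$q(z)~=~q_{F,\vec y}(z)~=~\sum_{j\ne\beta}\frac{a_j}{z-y_j}~.$$
The term $a_\alpha/z$ is odd, and $y_j^2=x_{m_j}$. Therefore
\begin{equation}\label{e-push}
 q(z)+q(-z)~=~4z^2\,r(z^2)\,,\qquad\text{where}\qquad
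 r(w)=\sum_{j\ne\alpha,\beta}\frac{a_j\,y_j}{2w\,(w-x_{m_j})}~.
\end{equation}
Since $q=O(z^{-3})$, we have $r=O(|w|^{-5/2})$, and hence $r=O(w^{-3})$. Thus
the poles of $r$ are simple, and lie among the $x_k$. At any $x_k\ne0,\infty$
the residue is
$$\sum_{m_j=k}\frac{a_j}{2y_j}~=~\sum_{m_j=k}a_j\,\frac{\partial y_j}{\partial x_k}
 ~=~\partial_k(F\circ T)(\vec x)~.$$
So $r-q_{F\circ T,\vec x}$ has at most two poles, both simple, and it follows
that $r=q_{F\circ T,\vec x}$. Now substitute $w=z^2$, with $z$ in the upper
half-plane $\mathbb H$:
$$\|r\|~=~\iint_{\mathbb H}|q(z)+q(-z)|~\le~
 \iint_{\mathbb H}\big(|q(z)|+|q(-z)|\big)~=~\|q\|~.$$

Suppose that equality holds, with $q\ne0$. Then the rational function
$q(-z)/q(z)$ is real and non-negative on an open set, so it is a constant
$c\ge0$. Replacing $z$ by $-z$ shows that $c^2=1$. Thus $q$ is even, and
\eqref{e-push} says that $g^*r=2q$. This last equation is also true if $q=0$.
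\end{proof}

\section{Convergence, and the Exceptional Case}\label{s-conv}

The combinatorics $\cmb{1,3,4,3,1,0}$ and its mirror image $\cmb{5,4,2,1,2,4}$
will be called \dfn{exceptional}. Here is the theorem of Bonifant, Milnor and
Sutherland.

\begin{theo}\label{T-main}
Let $f$ be a critically finite real quadratic map, with combinatorics $\vec m$
and marked points $\vec p$.
\begin{enumerate}
\item[\bf(1)] Every real quadratic map with combinatorics $\vec m$ is conjugate
to $f$.
\item[\bf(2)] The class $[\vec p]$ is the only fixed point of $T$.
\item[\bf(3)] If $\vec m$ is not exceptional, then every orbit of $T$ converges
to $[\vec p]$. If we normalize by holding three of the marked points at their
positions in $\vec p$, then the quadratic maps used in the successive pull-backs
converge to $f$.
\end{enumerate}
\end{theo}

In \cite{BMS} the last assertion is phrased for the fixed point of a ``minimal''
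combinatorics. This is covered by the statement above. For if $T$ has a fixed
point, then some $\vec x$ has a pull-back of the form $(h,\vec x)$. Minimality
implies that every $x_j$ is on a critical orbit of $h$, so $h$ is a critically
finite map with the given combinatorics.

The exceptional case can be computed by hand. (Compare
\cite[Proposition~5.2]{BMS}.)

\begin{prop}\label{P-exc}
If $\vec m$ is exceptional, then $T$ has exactly one fixed point. Every orbit
lands after one step either on this point or on a cycle of period two, and the
second alternative is the generic one.
\end{prop}

\begin{proof}
The two cases correspond under $x\mapsto-x$, so take
$\vec m=\cmb{1,3,4,3,1,0}$, with $\alpha=5$ and $\beta=2$. Normalize $\vec x$ so
that $(x_0,x_1,x_3,x_4)=(0,s^2,1,\infty)$, where $0<s<1$. Then \eqref{e-normal}
gives
$$\vec y~=~(s,\,1,\,\infty,\,-1,\,-s,\,0)~,$$
so that $T[\vec x]$ depends only on $s$. To normalize $\vec y$ in the same way,
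apply $y\mapsto(y-s)/(y+s)$ and rescale. The new value of $s$ is $(1-s)/(1+s)$.
This is an involution of $(0,1)$ whose only fixed point is $\sqrt2-1$, and the
assertions follow.
\end{proof}

\begin{lem}\label{L-eig}
If $\vec m$ is not exceptional, then every eigenvalue of the derivative of $T$
at $[\vec p]$ has modulus less than one.
\end{lem}

\begin{proof}
Suppose that $\lambda\in\C$ is an eigenvalue with $|\lambda|\ge1$. Choose $F$,
linear in the coordinates \eqref{e-simplex}, so that
$d(F\circ T)=\lambda\,dF\ne0$ at $[\vec p]$. By \eqref{e-chart}, the
differential $q=q_{F,\vec p}$ is non-zero, and $q_{F\circ T,\vec p}=\lambda q$.
Applying Lemma~\ref{L-key} to the pull-back $(f,\vec p)$ of $\vec p$, we find
that $|\lambda|=1$, and that
\begin{equation}\label{e-eig}
 \lambda\,f^*q~=~2\,q~.
\end{equation}

Let $S\subset\R$ be the set of poles of $q$, and let $f(\Rhat)=[v_1,v_2]$. Since
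these poles are simple, $f^*q$ is regular at the critical points of $f$.
Elsewhere it has a pole exactly at the preimages of $S$. Thus \eqref{e-eig}
gives
$$S=f^{-1}\big(S\smallsetminus\{v_1,v_2\}\big)\,,\qquad\text{hence}\qquad
 \#S~=~2\,\#\big(S\smallsetminus\{v_1,v_2\}\big)~\ge~2\,\#S-4~.$$
But $\#S\ge4$. It follows that
$$S~=~\{v_1,a,b,v_2\}~=~f^{-1}\{a,b\}$$
for two points $a<b$. These are images of real points, so $v_1<a<b<v_2$.

The set $S=f^{-1}\{a,b\}$ cuts $\Rhat$ into four arcs. Two opposite ones map
homeomorphically onto $[a,b]$. Each of the other two contains a critical point;
one is folded onto $[v_1,a]$, and the other onto $[b,v_2]$. Now $[a,b]$ is
itself one of the four arcs. It cannot map homeomorphically onto itself, since
\eqref{e-eig} would then give
$$0~<~\int_a^b|q|^{1/2}\,dx~=~\int_a^b|f^*q|^{1/2}\,dx
 ~=~\sqrt2\int_a^b|q|^{1/2}\,dx~<~\infty~.$$
So $[a,b]$ contains a critical point $c$, and the opposite arc, from $v_2$
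through $\infty$ to $v_1$, contains the other critical point $c'$. If $[a,b]$ is
folded onto $[b,v_2]$, then
$$f:~(v_1,\,a,\,c,\,b,\,v_2,\,c')~\mapsto~(a,\,b,\,v_2,\,b,\,a,\,v_1)~,$$
which is the combinatorics $\cmb{1,3,4,3,1,0}$. If it is folded onto $[v_1,a]$,
we get the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Suppose first that $\vec m$ is not exceptional. By Lemma~\ref{L-eig}, the basin
$\mathcal B$ of points whose orbits converge to $[\vec p]$ contains a
neighborhood $U$ of $[\vec p]$. Choose a smooth function $F$ with compact
support in $U$, and with $F[\vec p]=1$. An orbit outside of $\mathcal B$ never
enters $U$. Hence
$$\lim_{k\to\infty}F\circ T^{\circ k}~=~
 \begin{cases}1&\text{on }\mathcal B~,\\ 0&\text{elsewhere}~.\end{cases}$$
By Lemma~\ref{L-comp}, there is a constant $C$ with $\|dF\|\le C$ throughout the
simplex. By Lemma~\ref{L-key}, it follows that $\|d(F\circ T^{\circ k})\|\le C$
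everywhere, for every $k$. Join $[\vec p]$ to any other point of the simplex by
a line segment. By Lemma~\ref{L-comp} again, the functions $F\circ T^{\circ k}$
are uniformly Lipschitz along this segment, so their limit is continuous there.
Since it takes only the values $0$ and $1$, it is identically $1$. Thus
$\mathcal B$ is the whole simplex.

With three marked points held in place, the successive configurations therefore
converge to $\vec p$. By \eqref{e-recover}, the successive maps converge to $f$.
This proves (3).

Assertion (2) follows from (3), or from Proposition~\ref{P-exc} in the
exceptional case. Finally, if $\widetilde f$ has the same combinatorics as $f$,
then its marked points also give a fixed point of $T$. By (2), we can conjugate
$\widetilde f$ so that these marked points are $\vec p$. Then $\widetilde f=f$
by \eqref{e-recover}, which proves (1).
\end{proof}

\begin{rem}[Sources for the two steps]
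Counting the poles of a differential which satisfies \eqref{e-eig} is the usual
way of recognizing a Latt\`es map; compare \cite{DH} and \cite{E}. Here the
order of the poles on the circle then determines the combinatorics. The passage
from local to global attraction is a form of a known principle for non-expanding
maps of connected metric spaces; compare \cite[Theorem~6.8]{AGN}. The bump
function lets us use this principle without a metric.
\end{rem}

\begin{rem}[Extra marked points]
The proof of (3) is unchanged if we mark any finite set $P\subset\Rhat$ which
contains the critical points and satisfies $f(P)\subset P$, provided that $f$
itself does not have exceptional combinatorics. This is useful because the
implementation in \cite[\S4]{BMS} keeps track of a fixed point, in addition to
the critical orbits.
\end{rem}

\end{document}
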